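\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\club}{\clubsuit}
\newcommand{\res}{\upharpoonright}
\newcommand{\name}{\mathring}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\bb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{On separating the density variants of the club principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kumar and Shelah that separates the lower density variants of the club principle. All three parts come from one forcing: an ordinary countable support product together with a collapse of $\aleph_1$.
\end{abstract}

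\section{Introduction}

Call a set of ordinals of order type $\omega$ a ladder. A ladder system on $S$ is a sequence $\langle A_\delta : \delta \in S \rangle$ in which $A_\delta$ is a ladder cofinal in $\delta$. Ostaszewski's principle $\club$ \cite{Ost} asks for a ladder system on $\Lim(\omega_1)$, the set of countable limit ordinals, such that each uncountable $X \subseteq \omega_1$ contains some $A_\delta$. If we only ask that some $A_\delta \setminus X$ be finite, we get the principle $\club^1$, which D\v{z}amonja and Shelah \cite{DS} proved to be strictly weaker.

Kumar and Shelah \cite{KS} weakened it further. For a ladder $B$, let $B[m]$ consist of its first $m$ elements and put
$$d_B(X) = \liminf_m \frac{|X \cap B[m]|}{m}.$$

\begin{defn}[\cite{KS}]
Let $0 < a \leq 1$. We say that $\club^{\inf \geq a}$ holds if some ladder system $\langle A_\delta : \delta \in \Lim(\omega_1) \rangle$ has the property that each uncountable $X \subseteq \omega_1$ satisfies $d_{A_\delta}(X) \geq a$ for some $\delta$. The case $a = 1$ is denoted by $\club^{\lim}$.
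\end{defn}

These principles follow from $\club^1$ and get stronger as $a$ grows. The main theorem of \cite{KS} separates all of them.

\begin{thm}[Kumar and Shelah]
\label{ks}
Let $0 < a \leq 1$. Each of the following is consistent relative to ZFC.
\begin{itemize}
\item[(1)] $\club^{\lim}$ holds and $\club^1$ fails.
\item[(2)] $\club^{\inf \geq a}$ holds and $\club^{\inf \geq b}$ fails for all $b \in (a, 1]$.
\item[(3)] $\club^{\inf \geq a}$ fails and $\club^{\inf \geq b}$ holds for all $b \in (0, a)$.
\end{itemize}
\end{thm}

We prove the following statement. Applied in $L[a]$ with $I = (0, 1]$, $I = (0, a]$ and $I = (0, a)$, it gives (1), (2) and (3) respectively.

\begin{thm}
\label{main}
Assume GCH. Let $0 < a \leq 1$ and let $I$ be $(0, a]$ or $(0, a)$. In some forcing extension, $\club^1$ fails and, for $b \in (0, 1]$, $\club^{\inf \geq b}$ holds iff $b \in I$.
\end{thm}

The only earlier proof of Theorem \ref{ks} that we know is the one in \cite{KS}. There, a preparatory forcing adds $\aleph_2$ systems of creatures, each built by a transfinite recursion of countable joins, along with a sequence that guides a ccc product of the resulting forcings. Parts (2) and (3) are sketched as modifications of this construction.

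We use two ideas from \cite{KS}. One is to join a countable $\Delta$-system of conditions into a condition that forces many of them into the generic filter. The other, which also appears in \cite{FSS}, is to defeat a ladder system at a coordinate of the product that its name does not mention. The plan of guessing on $\omega_2$ in the ground model and then collapsing $\aleph_1$ comes from Shelah's model of $\club \wedge \neg$CH \cite[\S 5]{Sh}. So, unlike the forcing in \cite{KS}, ours does not preserve cardinals, which Theorem \ref{ks} does not require.

The new ingredient is the forcing of Section 2. A join of its conditions is again a condition of the same form, given by an explicit formula. This removes the recursion, the preparatory forcing and the guiding sequence. We construct the joins in Section 3 and prove Theorem \ref{main} in Section 4. Besides basic forcing and the $\Delta$-system lemma (see \cite{Kun}), we only need Gregory's theorem \cite{Gr} that GCH implies $\diamondsuit_S$ for $S = \{\delta < \omega_2 : \mathsf{cf}(\delta) = \omega\}$.

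\medskip

\textbf{On notation}: The ground model $V$ satisfies GCH, $\lambda = \omega_2^V$, and $a$, $I$ are as in Theorem \ref{main}. By monotonicity, it is enough to decide $\club^{\inf \geq b}$ when $b$ is rational or equal to $a$, so all real parameters are taken from $V$. We identify $m < \omega$ with $\{0, \dots, m-1\}$. As in \cite{KS}, $p \leq q$ means that $q$ is the stronger condition.

\section{Labels and scales}

We add a subset of $\lambda$ by removing points. A condition mentions a countable set $D$ of points, of which those in $Y$ have been removed. It also has an infinite set $Z$ of scales, and at each scale $m$ it labels every point of $D$ by a subset of $m$. An extension may spend the scale $m$ to remove up to $m$ points of $D$, provided that their labels do not cover $m$.

\begin{defn}
\label{Q}
The conditions of $\bb{Q}$ are the tuples $p = (D_p, Y_p, Z_p, f_p) \in V$ with the following properties.
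\begin{itemize}
\item[(a)] $Y_p \subseteq D_p \subseteq \lambda$, $D_p$ is countable and $Z_p$ is an infinite set of positive integers.
\item[(b)] $f_p$ is a function on $Z_p \times D_p$ and $f_p(m, \alpha) \subseteq m$.
\item[(c)] For some $b_p \in I$, the set $E_p(m) = \{\alpha \in D_p : |f_p(m, \alpha)| \geq b_p m\}$ has size $o(m)$ as $m \to \infty$ in $Z_p$. We fix one such $b_p$ for each $p$.
\end{itemize}
For $m \in Z_p$, a set $H \subseteq D_p$ is $(p, m)$-removable if $|H| \leq m$ and $\bigcup_{\alpha \in H} f_p(m, \alpha) \neq m$. Put $p \leq q$ iff
\begin{itemize}
\item[(i)] $D_p \subseteq D_q$, $Z_q \subseteq Z_p$, the functions $f_p$ and $f_q$ agree on $Z_q \times D_p$, and
\item[(ii)] $Y_q \cap D_p = Y_p \cup \bigcup \{H_m : m \in Z_p \setminus Z_q\}$ for some $(p, m)$-removable sets $H_m$.
\end{itemize}
\end{defn}

The order is transitive: if $p \leq q \leq r$, then $Z_p \setminus Z_r$ is the disjoint union of $Z_p \setminus Z_q$ and $Z_q \setminus Z_r$, and $H \cap D_p$ is $(p, m)$-removable whenever $H$ is $(q, m)$-removable. The empty set is removable, so discarding finitely many scales always gives an extension. Let $\name{X}$ name $\lambda \setminus \bigcup \{Y_p : p \in G_{\bb{Q}}\}$.

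\begin{claim}
\label{average}
Let $p \in \bb{Q}$, $m \in Z_p$ and $F \subseteq \lambda$ with $|F| \leq m$. Then some $q \geq p$ satisfies
$$|F \setminus Y_q| \leq \frac{1}{m} \sum_{\alpha \in F \cap D_p} |f_p(m, \alpha)|.$$
\end{claim}

Proof of Claim \ref{average}: The right side is the average over $t < m$ of the size of $K_t = \{\alpha \in F \cap D_p : t \in f_p(m, \alpha)\}$. Choose $t$ for which $|K_t|$ is least. Let $D_q = D_p \cup F$, $Y_q = Y_p \cup (F \setminus K_t)$ and $Z_q = Z_p \setminus \{m\}$. Keep the old labels and give the new points empty labels. Then $H_m = (F \cap D_p) \setminus K_t$ witnesses $p \leq q$, since its labels at scale $m$ omit $t$. \qed

\begin{lem}
\label{kill}
Let $W$ be a forcing extension of $V$. Over $W$, the poset $\bb{Q}$ forces the following, for every ladder $B \subseteq \lambda$ in $W$ and every $c \in (0, 1] \setminus I$.
\begin{itemize}
\item[(1)] $\name{X}$ is unbounded in $\lambda$.
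\item[(2)] $B \setminus \name{X}$ is infinite.
\item[(3)] $d_B(\name{X}) < c$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{kill}: Finite subsets of $B$ belong to $V$, so Claim \ref{average} applies to them.

(1) Given $p$ and any $\alpha \in \lambda \setminus D_p$, add $\alpha$ to $D_p$ with the full label $m$ at each scale $m$. No removable set contains $\alpha$, so this extension forces $\alpha \in \name{X}$.

(2) Given $p$, choose $m \in Z_p$ with $E_p(m)$ finite. For any $\alpha \in B \setminus E_p(m)$, the bound in Claim \ref{average} for $F = \{\alpha\}$ is less than $1$. So some extension of $p$ forces $\alpha \notin \name{X}$.

(3) Note that $c$ is above every member of $I$. Suppose $p \Vdash d_B(\name{X}) \geq c$. After extending $p$, we have an $m_0$ such that $p$ forces $|\name{X} \cap B[m]| \geq cm/2$ for all $m \geq m_0$. The bound in Claim \ref{average} is at most $|F \cap D_p|$, so
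$$|B[m] \cap D_p| \geq cm/2 \quad \text{for all } m \in Z_p \text{ with } m \geq m_0.$$
Put $\e = c(c - b_p)/4 > 0$ and let $q \geq p$ be arbitrary. Since $b_q < c$, as $m \to \infty$ in $Z_q$ we get
\begin{align*}
\frac{1}{m} \sum_{\alpha \in B[m] \cap D_q} |f_q(m, \alpha)| &\leq b_p |B[m] \cap D_p| + c\, |B[m] \setminus D_p| + |E_p(m)| + |E_q(m)| \\
&\leq (c - 2\e) m + o(m).
\end{align*}
By Claim \ref{average}, for each large $m \in Z_q$ some extension of $q$ forces $|\name{X} \cap B[m]| \leq (c - \e)m$. As $\e$ does not depend on $q$, we conclude that $p \Vdash d_B(\name{X}) \leq c - \e$, a contradiction. \qed

\section{Countable joins}

In this section we work in $V$. Let $\bb{P}$ be the countable support product of $\omega_3$ copies of $\bb{Q}$. Its conditions are the countable partial functions from $\omega_3$ to $\bb{Q}$, and $p \leq q$ iff $\dom(p) \subseteq \dom(q)$ and $p(\gamma) \leq q(\gamma)$ for all $\gamma \in \dom(p)$.

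\begin{defn}
\label{uniform}
An infinite family $\langle p_i : i \in T \rangle$ in $\bb{P}$ is uniform if the sets $\dom(p_i)$ form a $\Delta$-system with some root $\Gamma$, and for each $\gamma \in \Gamma$,
\begin{itemize}
\item[(a)] the sets $D_{p_i(\gamma)}$ form a $\Delta$-system with some root $R_\gamma$, and
\item[(b)] $Z_{p_i(\gamma)} = Z_\gamma$, $b_{p_i(\gamma)} = b_\gamma$, $Y_{p_i(\gamma)} \cap R_\gamma$ and $f_{p_i(\gamma)} \res (Z_\gamma \times R_\gamma)$ are the same for all $i$.
\end{itemize}
\end{defn}

\begin{claim}
\label{delta}
If $|T| = \aleph_2$, then every family $\langle p_i : i \in T \rangle$ in $\bb{P}$ is uniform on some $T' \in [T]^{\aleph_2}$.
\end{claim}

Proof of Claim \ref{delta}: By CH, the $\Delta$-system lemma holds for $\aleph_2$ countable sets. Apply it to the sets $\dom(p_i)$ and then to the sets $\{(\gamma, \alpha) : \gamma \in \Gamma, \alpha \in D_{p_i(\gamma)}\}$. This gives (a). The objects in (b), for all $\gamma \in \Gamma$ together, can be chosen in at most $2^{\aleph_0} = \aleph_1$ ways. \qed

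\medskip

We now join a uniform sequence. We cannot treat the coordinates in $\Gamma$ independently, because intersecting two sets of lower density $b < 1$ can lower the density. So we let the coordinates take turns, at scales so far apart that only one scale matters at a time.

\begin{lem}
\label{join}
Let $\langle p_n : n < \omega \rangle$ be uniform and let $b \in I$. Then some $q \in \bb{P}$ forces
$$\liminf_N \frac{|\{n < N : p_n \in G_{\bb{P}}\}|}{N} \geq b.$$
\end{lem}

Proof of Lemma \ref{join}: If $\Gamma = \emptyset$, take $q = \bigcup_n p_n$. Otherwise, let $\langle \gamma_j : j \geq 1 \rangle$ list $\Gamma$ with each member appearing infinitely often, and write $p_n(\gamma) = (D^\gamma_n, Y^\gamma_n, Z_\gamma, f^\gamma_n)$ for $\gamma \in \Gamma$. Recursively choose $1 = n_1 < m_1 < n_2 < m_2 < \cdots$ such that $m_j \in Z_{\gamma_j}$,
\begin{equation}
\label{growth}
\sum_{l < j} m_l \leq \frac{n_j}{j} \qquad \text{and} \qquad \sum_{n < n_j} |E_{p_n(\gamma_j)}(m_j)| \leq \frac{m_j}{j}.
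\end{equation}
Once $n_j$ is chosen, any large enough $m_j \in Z_{\gamma_j}$ will do, by Definition \ref{Q}(c).

Let $s_j$ be the largest integer strictly below $b m_j$, and let $C_{j, n} \subseteq m_j$ be the set of residues modulo $m_j$ of the integers in $[n s_j, (n+1) s_j)$. Then $|C_{j, n}| = s_j < b m_j$. These intervals are consecutive, $s_j \geq b m_j - 1$ and $m_j \geq j$. So for all $t < m_j$ and $N < \omega$,
\begin{equation}
\label{cover}
|\{n < N : t \in C_{j, n}\}| \geq \lfloor N s_j / m_j \rfloor \geq bN - N/j - 1.
\end{equation}

\emph{The condition $q$.} Let $\dom(q) = \bigcup_n \dom(p_n)$, with $q(\gamma) = p_n(\gamma)$ for $\gamma \in \dom(p_n) \setminus \Gamma$. For $\gamma \in \Gamma$, let
$$q(\gamma) = \Big( \bigcup_n D^\gamma_n, \ \bigcup_n Y^\gamma_n, \ \{m_j : \gamma_j = \gamma\}, \ f^\gamma \Big),$$
where, for $\gamma_j = \gamma$ and $\alpha \in D^\gamma_n$,
\begin{equation}
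\label{labels}
f^\gamma(m_j, \alpha) =
\begin{cases}
f^\gamma_n(m_j, \alpha) & \text{if } n < n_j \text{ or } \alpha \in R_\gamma, \\
C_{j, n} & \text{otherwise.}
\end{cases}
\end{equation}
By uniformity, $f^\gamma$ is well defined and $Y_{q(\gamma)} \cap D^\gamma_n = Y^\gamma_n$. If $|f^\gamma(m_j, \alpha)| \geq \max(b, b_\gamma) m_j$, then $\alpha \in E_{p_n(\gamma)}(m_j)$ for some $n < n_j$ (take $n = 0$ if $\alpha \in R_\gamma$). By (\ref{growth}), there are at most $m_j/j$ such points. So $\max(b, b_\gamma) \in I$ witnesses Definition \ref{Q}(c) for $q(\gamma)$, and $q \in \bb{P}$.

\medskip

Fix $N \geq 2$ and let $j$ satisfy $n_j < N \leq n_{j+1}$. Consider any $r \geq q$ such that $m_l \notin Z_{r(\gamma_l)}$ for all $l \leq j$. Such conditions are dense above $q$, and $j \to \infty$ as $N \to \infty$. So the lemma will follow once we show that
\begin{equation}
\label{goal}
|\{n < N : p_n \leq r\}| \geq bN - 2N/j - 1.
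\end{equation}
For each $\gamma \in \Gamma$, fix removable sets witnessing $q(\gamma) \leq r(\gamma)$. Let $H^l$ be the set used at coordinate $\gamma_l$ and scale $m_l$, with $H^l = \emptyset$ if $m_l \in Z_{r(\gamma_l)}$. Say that $l$ \emph{spoils} $n$ if $n \geq n_l$ and $H^l$ meets $D^{\gamma_l}_n \setminus R_{\gamma_l}$.

\medskip

\emph{If $n < N$ is not spoiled, then $p_n \leq r$.} Only the coordinates $\gamma \in \Gamma$ need checking. Clearly $D^\gamma_n \subseteq D_{r(\gamma)}$ and $Z_{r(\gamma)} \subseteq Z_\gamma$. Every scale of $r(\gamma)$ is some $m_l$ with $l > j$. For such $l$ we have $n < n_l$, so by (\ref{labels}) the points of $D^\gamma_n$ have the same labels at that scale in $r(\gamma)$ as in $p_n(\gamma)$. This is Definition \ref{Q}(i). For (ii), we have
$$Y_{r(\gamma)} \cap D^\gamma_n = Y^\gamma_n \cup \bigcup \{H^l \cap D^\gamma_n : \gamma_l = \gamma, \ m_l \notin Z_{r(\gamma)}\}.$$
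Since $l$ does not spoil $n$, the first case of (\ref{labels}) applies at scale $m_l$ to every point of $H^l \cap D^\gamma_n$. Hence this set is $(p_n(\gamma), m_l)$-removable. At the scales in $Z_\gamma \setminus Z_{q(\gamma)}$, use the empty set.

\medskip

\emph{Counting.} No $l > j$ spoils any $n < N$. For fixed $\gamma$, the sets $D^\gamma_n \setminus R_\gamma$ are pairwise disjoint, so each $l$ spoils at most $|H^l| \leq m_l$ numbers. By (\ref{growth}), all $l < j$ together spoil at most $N/j$ numbers. Finally, as $H^j$ is removable, some $t < m_j$ lies outside $f^{\gamma_j}(m_j, \alpha)$ for all $\alpha \in H^j$. By (\ref{labels}), $j$ spoils no $n$ with $t \in C_{j, n}$. Now (\ref{cover}) gives (\ref{goal}). \qed

\section{$\club^{\inf \geq b}$ and $\neg \club^1$}

Proof of Theorem \ref{main}: In $V$, let $S = \{\delta < \lambda : \mathsf{cf}(\delta) = \omega\}$ and fix a $\diamondsuit_S$-sequence. For $\delta \in S$, choose a ladder $A_\delta$ cofinal in $\delta$, contained in the $\delta$th guess whenever that guess is cofinal in $\delta$. Then every $T \in [\lambda]^\lambda$ in $V$ contains some $A_\delta$.

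Let $\bb{C}$ be the set of finite partial functions from $\omega$ to $\omega_1$, ordered by inclusion. We force with $\bb{C} \times \bb{P}$ and write $G$ for the generic filter. The following holds in $V$.

\begin{itemize}
\item[$(\star)$] If $b \in I$, $T \in [\lambda]^\lambda$ and $\langle w_\alpha : \alpha \in T \rangle$ is a family in $\bb{C} \times \bb{P}$, then for some $\delta \in S$, some condition forces $d_{A_\delta}(\{\alpha \in T : w_\alpha \in G\}) \geq b$.
\end{itemize}

Indeed, by $|\bb{C}| = \aleph_1$ and Claim \ref{delta}, we may shrink $T$ so that $w_\alpha = (s, p_\alpha)$ for a fixed $s$ and a uniform family $\langle p_\alpha : \alpha \in T \rangle$. Choose $A_\delta \subseteq T$ and apply Lemma \ref{join} to $\langle p_\alpha : \alpha \in A_\delta \rangle$, listed in increasing order of $\alpha$. If $q$ is the resulting condition, then $(s, q)$ is as required.

In particular, $(\star)$ shows that $\bb{C} \times \bb{P}$ has no antichain of size $\lambda$. Since $\bb{C}$ collapses $\omega_1^V$, we get $\lambda = \omega_1^{V[G]}$. In $V[G]$, extend $\langle A_\delta : \delta \in S \rangle$ in any way to a ladder system $\bar{A}$ on $\Lim(\omega_1)$.

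\medskip

We first check that $\bar{A}$ witnesses $\club^{\inf \geq b}$ for each $b \in I$. Suppose $w$ forces that $\name{A}$ is an unbounded subset of $\lambda$. Let $T$ be the set of $\alpha$ for which some $w_\alpha \geq w$ forces $\alpha \in \name{A}$. Then $|T| = \lambda$, so $(\star)$ provides an ordinal $\delta$ and a condition $w'$ that forces $d_{A_\delta}(\name{A}) \geq b$. As $w'$ forces that some $w_\alpha$ is in $G$, it is compatible with $w$. By density, $\bar{A}$ is a witness.

\medskip

Now let $\bar{B} = \langle B_\delta : \delta \in \Lim(\omega_1) \rangle$ be any ladder system in $V[G]$. It is coded by a subset of $\lambda \times \lambda$, so by the chain condition it has a name involving at most $\lambda$ conditions. Choose $\gamma < \omega_3^V$ outside the domains of their $\bb{P}$-parts. Let $W$ be the extension of $V$ by $\bb{C}$ and all coordinates of $\bb{P}$ other than $\gamma$. Then $\bar{B} \in W$, and by the product lemma, coordinate $\gamma$ is $\bb{Q}$-generic over $W$. Let $X$ be the set it adds. By Lemma \ref{kill}, $X$ is uncountable in $V[G]$, every $B_\delta \setminus X$ is infinite, and $d_{B_\delta}(X) < c$ for all $\delta$ and all $c \in (0, 1] \setminus I$. So $\bar{B}$ witnesses neither $\club^1$ nor $\club^{\inf \geq c}$ for any such $c$. \qed

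\medskip

Let $\club^{\sup \geq 1}$ be defined like $\club^{\inf \geq 1}$, with $\limsup$ in place of $\liminf$. It holds in all of our models: for $N = n_{j+1}$ in the proof of Lemma \ref{join}, at most $m_1 + \dots + m_j \leq N/(j+1)$ numbers below $N$ are spoiled. So these models do not answer the last question of \cite{KS}.

\begin{ques}[Kumar and Shelah]
Can $\club^{\sup \geq 1}$ fail while $\club^{\inf \geq a}$ holds, where $0 < a < 1$?
\end{ques}

\end{document}
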